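\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ta}{{\boldsymbol\theta}}
\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\Sim}{\mathbf{Bad}^{\varphi}_{\ta}(\br)}
\newcommand{\Dual}{\widetilde{\mathbf{Bad}}{}^{\varphi}_{\theta}(\br)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Wr}{Wr}
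\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp regularity for winning of inhomogeneous bad]{Sharp regularity for winning of inhomogeneous bad on curves and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a variable shift must be for the weighted inhomogeneous badly approximable points on a nondegenerate curve in $\R^n$ to be absolute winning. In simultaneous approximation, H\"older exponents $\gamma_1,\dots,\gamma_n$ suffice if and only if $\gamma_i\ge r_i/(1+\max_j r_j)$ for all $i$, with at least one strict inequality. The same holds for hyperplane absolute winning on every nondegenerate manifold, analytic or not. This is the optimal form of a theorem of Datta and Shao on Lipschitz shifts and analytic curves. In dual approximation, about which they asked, the critical smoothness on every nondegenerate curve is $n/2$, and we settle the endpoint. For dual approximation on manifolds we give an exact criterion.
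\end{abstract}
\maketitle

\section{Introduction}

This paper concerns badly approximable points on curves and manifolds when the inhomogeneous term varies from point to point. Let $\br=(r_1,\dots,r_n)$ be a weight, so that $r_i\ge0$ and $\sum r_i=1$. As in \cite[\S2.1]{DS}, we discard the coordinates of weight zero and assume $r_1\ge\dots\ge r_n>0$. Let $U\subset\R^d$ be nonempty and open, and let $\varphi:U\to\R^n$. For \emph{shifts} $\ta:U\to\R^n$ and $\theta:U\to\R$, the simultaneous and dual badly approximable sets are
\begin{align*}
\Sim&:=\Big\{x\in U:\liminf_{q\in\Z,\ |q|\to\infty}\ \max_i\,|q|^{r_i}\,|q\varphi_i(x)-\theta_i(x)|_\Z>0\Big\},\\
\Dual&:=\Big\{x\in U:\liminf_{\ba\in\Z^n,\ |\ba|\to\infty}H(\ba)\,|\ba\cdot\varphi(x)-\theta(x)|_\Z>0\Big\}.
\end{align*}
Here $|\cdot|_\Z$ is the distance to $\Z$ and $H(\ba):=\max_i|a_i|^{1/r_i}$. Shifts defined on $\R^n$ are included by composing them with $\varphi$.

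In the homogeneous case, the proof of Schmidt's conjecture in \cite{BPV} led to full dimension results on curves and manifolds \cite{BaV,Be,Y}. Beresnevich, Nesharim and Yang then obtained McMullen's absolute winning property \cite{McM} on analytic nondegenerate curves \cite{BNY22}. They also obtained the hyperplane absolute winning (HAW) property of \cite{BFKRW} in $\R^n$ \cite{BNY21}. The two properties coincide when $d=1$. Recently HAW was proved for weighted matrices by Wu \cite{Wu}, and on analytic nondegenerate manifolds by Datta and Shao \cite{DS26}.

In the inhomogeneous case, An, Beresnevich and Velani \cite{ABV} treated planar curves and constant shifts. Datta and Shao \cite[Theorem 1.1]{DS} showed that $\Sim$ is absolute winning when $\varphi$ is an analytic nondegenerate curve and $\ta$ is Lipschitz; see \cite{DS25} for the whole space. They asked whether the same is true of $\Dual$ for sufficiently nice $\theta$ \cite[Problem 4.1]{DS}. We find the exact regularity needed in both problems.

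Write $s>0$ as $k+\beta$ with $k\in\Z$ and $0<\beta\le1$. Let $\Lip(s)$ be the class of $C^k$ functions on $U$ whose derivatives of order $k$ have increments $O(|x-y|^\beta)$, locally uniformly. For $s\notin\Z$ define $\lip(s)$ by replacing $O$ with $o$, and for $s\in\Z$ put $\lip(s):=C^s(U)$. Thus $\Lip(s')\subset\lip(s)\subset\Lip(s)$ for $s'>s$. Nondegeneracy is recalled in Definition \ref{nondeg}; it does not require analyticity.

Our main results are the following two theorems.

\begin{theorem}\label{thm:sim}
Let $\varphi:U\to\R^n$ be nondegenerate, and put $s_i:=r_i/(1+r_1)$.
\begin{enumerate}
\item[(a)] If $\theta_i\in\Lip(s_i)$ for all $i$, and $\theta_j\in\lip(s_j)$ for at least one $j$, then $\Sim$ is HAW on $U$.
\item[(b)] Let $\gamma_1,\dots,\gamma_n>0$. The set $\Sim$ is HAW on $U$ for every $\ta\in\prod_i\Lip(\gamma_i)$ if and only if $\gamma_i\ge s_i$ for all $i$ and $\gamma_j>s_j$ for some $j$.
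\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dual}
Let $\varphi:U\to\R^n$ be nondegenerate.
\begin{enumerate}
\item[(a)] If $\theta\in\lip(n/2)$, then $\Dual$ is HAW on $U$.
\item[(b)] If $d=1$, there is $\theta\in\Lip(n/2)$, independent of $\br$, such that $\Dual$ is not absolute winning on $U$.
\end{enumerate}
\end{theorem}

The standard properties of winning sets (\cite[Proposition 2.3]{BFKRW}, \cite[Lemma 1.2]{BNY22}) give the following.

\begin{corollary}
Any countable intersection of sets as in Theorems \ref{thm:sim}(a) and \ref{thm:dual}(a), with $n$, $\varphi$, $\br$ and the shifts allowed to vary, has Hausdorff dimension $d$. If $d=1$, it has full dimension in $\supp\mu$ for every Ahlfors regular measure $\mu$ whose support meets $U$.
\end{corollary}

For $d\ge2$ the critical smoothness in the dual problem depends on the manifold. Let $V$ and $\Lambda$ be the real and the integer span of $1,\varphi_1,\dots,\varphi_n$. Write $\|f\|_{x,\rho}:=\sup_{B(x,\rho)}|f|$ and
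\[
J_s:=\Big\{x\in U:\liminf_{\rho\to0}\ \rho^{-s}\inf_{P\in\Lambda\setminus\{0\}}\|P\|_{x,\rho}>0\Big\}.
\]
For a subspace $W\subset V$ with basis $P_1,\dots,P_j$, let $\ord W$ be the least value of $|\alpha_1|+\dots+|\alpha_j|$ such that $\det(\partial^{\alpha_i}P_{i'})\not\equiv0$. Put
\begin{equation}\label{sigma}
\sigma(\varphi):=\max_{0\ne W\subset V}\frac{\ord W}{\dim W}.
\end{equation}
A subspace is \emph{rational} if it is spanned by elements of $\Lambda$.

\begin{theorem}\label{thm:mfd}
Let $\varphi:U\to\R^n$ be nondegenerate and let $s>0$.
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ is $C^{\lceil s\rceil}$. Then $\Dual$ is HAW on $U$ for every $\theta\in\lip(s)$ if and only if $J_s$ is HAW on $U$.
\item[(b)] Suppose that $\varphi$ is analytic and $U$ is connected. If $s>\sigma(\varphi)$, then $J_s$ is HAW on $U$. If $s<\sigma(\varphi)$ and a rational subspace attains the maximum in \eqref{sigma}, then $J_s=\emptyset$. Such a subspace exists whenever $\varphi$ is a polynomial map with rational coefficients.
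\end{enumerate}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item Since $s_i\le1/2$, Theorem \ref{thm:sim} contains \cite[Theorem 1.1]{DS}, \cite[Theorem 1]{DS25} and \cite[Theorem 1.2]{DS26}. For equal weights the critical exponent is $1/(n+1)$.
\item Theorem \ref{thm:dual} answers \cite[Problem 4.1]{DS}. It also shows that the Lipschitz hypothesis of \cite{DS} is insufficient for the dual problem on every nondegenerate curve with $n\ge2$. On planar curves all $C^1$ shifts give winning sets, and some Lipschitz shifts do not. For comparison, the convergence theorem \cite[Theorem 1]{BBV} assumes at least $n$ derivatives of the shift on a curve.
\item For an analytic nondegenerate hypersurface, the $1$-jet map at a generic point has a one-dimensional kernel on $V$, and the $2$-jet map is injective. Hence $\ord W\le\dim W$, with equality for $W=V$, and the critical smoothness in the dual problem is $1$.
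\end{enumerate}

As in \cite{BV,ABV,DS}, we subtract two inhomogeneous approximations to get a homogeneous one. Two difficulties are new. In Theorem \ref{thm:sim} the index $j$ may have small weight, and then the $j$th inequality does not localize the point at the relevant scale. We show instead that nearby approximations lie on a rational hyperplane. In Theorem \ref{thm:dual} the shift may coincide with elements of $\Lambda$ on many small balls, and the set $J_s$ controls how often this can happen.

The homogeneous input is proved in \S\ref{sec:hom}. It uses the second diagonal flow of \cite{BNY22,BNY21}, an exterior algebra inequality that also appears in \cite[\S4.1]{Wu}, and the treatment of sublattices in \cite{EMM}. Lemma \ref{avoid} is modelled on the potential games of \cite{FSU,BHNS}.

\section{Preliminaries}

All balls are closed and Euclidean.

\begin{definition}\label{nondeg}
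A map $\varphi:U\to\R^n$ is \emph{nondegenerate} if for each $x\in U$ there is $l\ge2$ such that $\varphi$ is $C^l$ near $x$ and the vectors $\partial^\alpha\varphi(x)$, $1\le|\alpha|\le l$, span $\R^n$.
\end{definition}

For analytic $\varphi$ and connected $U$, this means that $1,\varphi_1,\dots,\varphi_n$ are linearly independent.

\begin{definition}
A nonempty closed set $K\subset\R^d$ is (hyperplane) \emph{diffuse} if there are $\beta_K,\rho_K>0$ such that, for all $x\in K$, $0<\rho\le\rho_K$ and every affine hyperplane, some point of $K\cap B(x,\rho)$ is at distance more than $\beta_K\rho$ from the hyperplane.
\end{definition}

Call $E\subset\R^d$ \emph{negligible} if $\R^d\setminus E$ is HAW. A set $S\subset U$ is HAW on $U$ when $U\setminus S$ is negligible. We need only the following facts about the game.

\begin{theorem}[{\cite[Proposition 2.3]{BFKRW}, \cite[Proposition 13]{BNY21}}]\label{game}
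Subsets and countable unions of negligible sets are negligible. A Borel set is negligible if and only if it contains no diffuse set.
\end{theorem}

The next lemma is known; see \cite[Chapter II]{JW} for (a) and \cite[\S2]{BNY21} for (b). We include the short proofs.

\begin{lemma}\label{diffuse}
Let $K$ be diffuse.
\begin{enumerate}
\item[(a)] For polynomials $p$ of degree at most $D$, $x\in K$ and $\rho\le\rho_K$, we have $\sup_{K\cap B(x,\rho)}|p|\gg_{K,D}\|p\|_{x,\rho}$.
\item[(b)] There are $\beta\in(0,1)$ and finite families $\mathcal B_k$, $k\ge0$, of balls of radius $\beta^k\varrho$ centred on $K$, where $\varrho$ is as small as we wish, with the following properties. The balls $2B$, $B\in\mathcal B_k$, are disjoint, and for $k\ge1$ each lies in a ball of $\mathcal B_{k-1}$. The set $K':=\bigcap_k\bigcup_{B\in\mathcal B_k}B\subset K$ is diffuse.
\end{enumerate}
\end{lemma}

\begin{proof}
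(a) If not, rescale the balls to the unit ball and pass to a limit. We obtain a diffuse set $K_\infty\ni0$ and a nonzero polynomial vanishing on $K_\infty\cap\{|y|<1\}$. Take such a polynomial of least degree. Its gradient is nonzero at some point of this set. Near that point $K_\infty$ lies in a smooth hypersurface, which contradicts diffuseness.

(b) Given $B(x,\rho)$ with $x\in K$, choose $x_0,\dots,x_d\in K\cap B(x,\rho/2)$, each at distance at least $\beta_K\rho/2$ from the affine span of its predecessors. They span a simplex of volume $\gg\rho^d$, so every hyperplane is at distance $\gg\rho$ from one of them. Take the balls $B(x_i,\beta\rho)$ as the children of $B(x,\rho)$. For small $\beta$ their doubles are disjoint and lie in $B(x,\rho)$, and every hyperplane is at distance $\gg\rho$ from some child. Each child meets $K'$, so $K'$ is diffuse.
\end{proof}

We call $(\mathcal B_k)$ a \emph{tree on $K$}, and $\mathcal B_k$ its $k$th \emph{generation}.

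\begin{definition}
A set $S\subset\R^d$ is \emph{$(D,\eta)$-flat at scale $\rho$} if for each $x\in S$ there is a polynomial $p\ne0$ of degree at most $D$ with $|p|\le\eta\|p\|_{x,\rho}$ on $S\cap B(x,\rho)$. It is \emph{$(D,\eta)$-flat of type $(k,m)$} if this holds for all $\rho\in[e^{-k-m},e^{-k}]$.
\end{definition}

\begin{lemma}\label{avoid}
Let $E\subset\R^d$ be Borel and $D\ge1$. Suppose that for every small $\eta>0$ and all sufficiently large integers $M$, the set $E$ is covered by $(D,\eta)$-flat sets, each with an assigned integer type $(k,m)$, $k,m\ge M$, and that each type $(k,m)$ is assigned to at most $m^2$ sets. Then $E$ is negligible.
\end{lemma}

\begin{proof}
Suppose that $E$ contains a diffuse set $K$. Let $B=B(z,\rho/2)$ with $z\in K$ and $\rho\le\rho_K$. Let $S$ be flat at scale $\rho$, let $x\in S\cap B$, and normalize the corresponding polynomial by $\|p\|_{x,\rho}=1$. Note that $B\subset B(x,\rho)\subset 3B$. By Lemma \ref{diffuse}(a), $|p(y)|\gg1$ for some $y\in K\cap\frac12B$. Also $|\nabla p|\ll1/\rho$ on $B$. Hence there are $\eta>0$ and an integer $L\ge2$, depending only on $K$ and $D$, for which $S$ misses $B(y,e^{-L}\rho)$.

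Cover $K\cap\frac12B$ by at most $N_0=N_0(d,L)$ balls of diameter $e^{-L}\rho$ centred in that set. These \emph{children} of $B$ lie in $B$, and every set that is flat at scale $\rho$ misses one of them.

Fix $i_0$ with $e^{-i_0L}\le\rho_K$. Choose $\zeta>0$ small, and then $M>i_0L$ large, so that
\begin{equation}\label{pot}
e^{\zeta L}(1-1/N_0)+Le^{\zeta L}\sum_{m\ge M}m^2e^{-\zeta m}<1.
\end{equation}
We choose nested balls $B_i$, $i\ge i_0$, of diameter $e^{-iL}$ and centred on $K$, such that
\[
\Phi_i:=\sum e^{-\zeta(k+m-iL)}<1.
\]
The sum is over the sets of the cover that meet $B_i$ and whose type $(k,m)$ has $k\le iL$. We have $\Phi_{i_0}=0$. If $\Phi_i<1$, every set counted has $k\le iL<k+m$, so it is flat at scale $e^{-iL}$. Some child $B_{i+1}$ therefore misses sets contributing at least $\Phi_i/N_0$. Then $\Phi_{i+1}$ is at most the left side of \eqref{pot}.

The point $\bigcap B_i$ lies in $K$, and hence in a set of the cover. The contribution of that set to $\Phi_i$ tends to infinity, a contradiction.
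\end{proof}

\subsection{Notations and auxiliary results}\label{sec:not}
By nondegeneracy, $\{\nabla\varphi_1=0\}$ is covered by countably many sets $\{g=0,\ \nabla g\ne0\}$, where $g$ is a $C^1$ partial derivative of $\varphi_1$. These contain no diffuse set. So, up to a negligible set, $U$ is a countable union of balls $B_0$ such that $2B_0\subset U$, Definition \ref{nondeg} holds on $2B_0$ with a single $l$, and, after renumbering the variables, $\partial_1\varphi_1\ne0$ on $2B_0$. We fix such a ball. Implied constants may depend on $\varphi$, $\br$, $l$ and $B_0$.

Put $N:=n+1$. For $P=a_0+\ba\cdot\varphi\in V$, let $|P|$ be the Euclidean norm of $(a_0,\ba)$, let $H(P):=H(\ba)$, and let $T_xP$ be the Taylor polynomial of degree $l$ at $x$. Define Euclidean norms on $V$ by
\[
|P|_{x,\rho}^2:=\sum_{|\alpha|\le l}\rho^{2|\alpha|}\,\partial^\alpha P(x)^2 .
\]

\begin{lemma}\label{taylor}
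Uniformly in $x\in B_0$, $P\in V$ and $|\alpha|\le l$,
\begin{equation}\label{rem}
\rho^{|\alpha|}\|\partial^\alpha(P-T_xP)\|_{x,\rho}=o(\rho^l|P|)\qquad(\rho\to0).
\end{equation}
There is $\rho_0\in(0,1)$ such that, for $0<\rho\le\lambda\rho\le\rho_0$,
\begin{gather}
\rho^l|P|\ll|P|_{x,\rho}\asymp\|P\|_{x,\rho}\asymp\max_{|\alpha|\le l}\rho^{|\alpha|}\|\partial^\alpha P\|_{x,\rho},\label{norms}\\
\|P\|_{x,\lambda\rho}\ll\lambda^l\|P\|_{x,\rho}.\label{doubling}
\end{gather}
The same holds for any $l\ge1$ and any finite-dimensional normed space of $C^l$ functions on which the $l$-jet map is injective at every point of $2B_0$.
\end{lemma}

\begin{proof}
Taylor's theorem gives \eqref{rem}. Injectivity of the jet map and compactness give $\rho^l|P|\ll|P|_{x,\rho}$. The other assertions hold for $T_xP$ by equivalence of norms on polynomials, and \eqref{rem} transfers them to $P$.
\end{proof}

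Euclidean norms are extended to exterior powers as usual. For a rational subspace $W\subset V$, let $\bw_W$ be the exterior product of a basis of $W\cap\Lambda$, with $\bw_0=1$. For decomposable multivectors and any Euclidean or Hermitian norm,
\begin{equation}\label{had}
|\bw|\,|\bw\wedge\bv\wedge\bv'|\le|\bw\wedge\bv|\,|\bw\wedge\bv'|,
\end{equation}
as one sees by projecting orthogonally to $\bw$. Hence $|\bw_{W\cap W'}||\bw_{W+W'}|\le|\bw_W||\bw_{W'}|$; see \cite[Lemma 5.6]{EMM}. Suppose that $\psi_W=\log|\bw_W|+\lambda\dim W-\mu(\dim W)^2$ with $\mu\ge0$. It follows that
\begin{equation}\label{sub}
\psi_W+\psi_{W'}\ge\psi_{W\cap W'}+\psi_{W+W'}+2\mu\qquad(W\ne W',\ \dim W=\dim W').
\end{equation}

\section{Proof of the main theorems}

\subsection{A homogeneous estimate}\label{sec:hom}
Put $\epsilon:=N^{-2}$ and $\kappa:=\epsilon r_n/(30l)$. A pair of integers $(t,u)$ is \emph{admissible} if $0\le u\le\kappa t$. For $x\in B_0$ and $y\in 2B_0$ define $G^{t,u}_{x,y}:V\to\R^{N}$ by
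\[
G^{t,u}_{x,y}P:=\Big(e^tP(y),\ e^{u-r_1t}\frac{\partial_1P(x)}{\partial_1\varphi_1(x)},\ e^{-r_2t}a_2,\dots,e^{-r_nt}a_n\Big),\qquad G^{t,u}_x:=G^{t,u}_{x,x}.
\]
The coordinates are numbered $0,\dots,n$. The map is triangular with determinant $e^u$. For $c>0$ let $X_c$ be the closed set of $x\in B_0$ such that
\begin{equation}\label{Xc}
|G^{t,u}_xP|\ge ce^{\epsilon u}\quad\text{for all $P\in\Lambda\setminus\{0\}$ and all admissible $(t,u)$.}
\end{equation}

\begin{proposition}\label{hom}
The set $E:=B_0\setminus\bigcup_{c>0}X_c$ is negligible.
\end{proposition}

\begin{proof}
We apply Lemma \ref{avoid} with $D=l$. Given $\eta$ and $M$, let $R\ge2$ be a large constant multiple of $1/\eta$, and let $A$ be large in terms of $R$ and $M$. Implied constants do not depend on $A$. For a rational subspace $W$ of dimension $j$ put
\[
\psi_W(x,t,u):=\log|G^{t,u}_x\bw_W|-\epsilon j^2u+Aj(N-j).
\]
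This is $1$-Lipschitz in $t$ and in $u$, vanishes for $W=0$ and $W=V$, and satisfies \eqref{sub} with $\mu:=A+\epsilon u$.

For each $x\in E$ there are $W$ and an admissible $(t,u)$ with $\psi_W(x,t,u)<0$. Choose them with $t$ minimal. Then $1\le j\le n$. Since $\psi_W(x,0,0)\ge A-O(1)$, we have $t\ge A/3$. The pair $(t-1,\max(u-1,0))$ is admissible, so
\begin{equation}\label{low}
\psi_{W'}(x,t,u)\ge-2\quad\text{for every rational }W'.
\end{equation}
Put $f(y):=G^{t,u}_{x,y}\bw_W/|G^{t,u}_x\bw_W|$. Then $|f(x)|=1$, and the coordinates of $f$ belong to $V$.

\emph{Step 1: the scale at which $f$ becomes large.}
Consider the coordinates of $y\mapsto G^{0,0}_{x,y}\bw_W$ with indices $\{0\}\cup I$, where $I\subset\{1,\dots,n\}$ and $\#I=j-1$. Up to sign, they are the elements of $V$ obtained by contracting $\bw_W$ with the linear forms numbered by $I$. If the form numbered $1$ is replaced by $a_1$, these elements lie in $\Lambda$. One of them is nonzero, because $a_1,\dots,a_n$ have rank at least $j-1$ on $W$. The replacement is a linear change of the last $n$ forms, bounded together with its inverse. So one of the original elements has norm $\gg1$.

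Passing to $G^{t,u}_{x,y}$ multiplies this element by at least $e^{r_nt}$, since $\#I\le n-1$. Also $|G^{t,u}_x\bw_W|\le e^u\le e^{r_nt/2}$. By \eqref{norms}, $\|f\|_{x,\rho}\gg\rho^le^{r_nt/2}$.

Let $h$ be the largest integer with $e^{-h}\le\rho_0$ and $\|f\|_{x,e^{-h}}\ge R$. By the last estimate and \eqref{doubling}, it exists and satisfies
\begin{equation}\label{h}
h\ge r_nt/(3l)\ge10\kappa t,\qquad R\le\|f\|_{x,e^{-h}}\ll R.
\end{equation}

\emph{Step 2: we show that}
\begin{equation}\label{ht}
|h-(1+r_1)t|\ll_R1+u.
\end{equation}
Let $w:=f(x)$, let $\iota_i$ be contraction with the basis vector $\be_i$, and let $\Delta_i:=\varphi_i(y)-\varphi_i(x)$. Expressing $P(y)-P(x)$ through the coordinates of $G^{t,u}_xP$ gives
\begin{equation}\label{shear}
f(y)=w+\sum_{i=1}^n\xi_i\,\be_0\wedge\iota_iw,
\end{equation}
where
\[
\xi_1=e^{(1+r_1)t-u}\Delta_1,\qquad \xi_i=e^{(1+r_i)t}\Big(\Delta_i-\frac{\partial_1\varphi_i(x)}{\partial_1\varphi_1(x)}\Delta_1\Big)\quad(i\ge2).
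\]
In particular $|f(y)|\le1+O(e^{(1+r_1)t}|y-x|)$, so $0\le h\le(1+r_1)t+O(1)$.

Put $b:=\lceil3/\min(r_n,\epsilon)\rceil$. If $u+b>\kappa(t-b)$, then $t\ll1+u$ and \eqref{ht} follows. Otherwise $(t-b,u)$ and $(t-1,u+b)$ are admissible, and $\psi_W\ge0$ at both by minimality.

Replacing $t$ by $t-b$ multiplies the coordinates of $w$ that involve $\be_0$ by at most $e^{-r_nb}\le e^{-3}$, and the others by at most $e^b$. Since $\psi_W$ increases, $1\le e^{-3}+e^b|\be_0\wedge w|$. Similarly,
\[
-1\le\psi_W(x,t,u+b)\le\log(1+e^b|\iota_1w|)-\epsilon b .
\]
Thus $|\be_0\wedge w|\gg1$ and $|\iota_1w|\gg1$. Now $\iota_1w$ represents a subspace of the space represented by $w$, and $\be_0$ is at least as far from the former as from the latter. Therefore
\[
|\be_0\wedge\iota_1w|\ge|\iota_1w|\,|\be_0\wedge w|\gg1.
\]
Take $y=x+(e^{-h},0,\dots,0)$. Then $|\xi_1|\asymp e^{(1+r_1)t-u-h}$, and $|\xi_i|\ll e^{(1+r_1)t-2h}$ for $i\ge2$. As $h-u\ge9\kappa t$ is large, the term $i=1$ dominates the sum in \eqref{shear}. By \eqref{h} we get $|\xi_1|\ll R$, which proves \eqref{ht}.

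\emph{Step 3: flatness.}
Let $S$ be the set of points of $E$ with given $(t,u,j,h)$, and put $m:=\lfloor\kappa(A+u)\rfloor$. Then $m\le4\kappa t$, so $h-m\ge\max(m,u)$. Also $lm\le\mu$. Let $\rho\in[e^{-h},e^{m-h}]$, let $x\in S$ have data $W,f$, and let $y\in S\cap B(x,\rho)$ have subspace $W'$.

Since $|x-y|\le e^{-u}$ and $r_1\ge r_i$, the maps $G^{t,u}_{x,y}$ and $G^{t,u}_y$ differ by a bounded unipotent matrix on the left. Hence
\begin{equation}\label{move}
\psi_W(y,t,u)=\psi_W(x,t,u)+\log|f(y)|+O(1).
\end{equation}
By \eqref{doubling} and \eqref{h}, this is at most $lm+O_R(1)\le\mu+O_R(1)$. If $W'\ne W$, then \eqref{sub} and \eqref{low} at $y$ give $\psi_W(y,t,u)\ge2\mu-4$, which is impossible for large $A$. So $W'=W$. Now \eqref{move} and \eqref{low} give $|f(y)|\ll1$, whereas $\|f\|_{x,\rho}\ge R$. Take the coordinate of $f$ that is largest on $B(x,\rho)$. By Lemma \ref{taylor}, its Taylor polynomial shows that $S$ is $(l,\eta)$-flat at scale $\rho$.

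Thus $S$ has type $(h-m,m)$, and both entries are at least $M$. The type determines $h$ and leaves $O(1)$ choices for $(u,j)$, with $u\ll m$. By \eqref{ht} it leaves $O_R(m)$ choices for $t$. So at most $m^2$ sets have this type when $A$ is large.
\end{proof}

For $(q,\bp)\in\Z^{N}$ put
\[
g^t_x(q,\bp):=\big(e^{-t}q,\ e^{r_1t}(p_1-q\varphi_1(x)),\dots,e^{r_nt}(p_n-q\varphi_n(x))\big).
\]
The lattice $g^t_x\Z^N$ is unimodular. Its dual consists of the vectors
\[
P^t_x:=(e^tP(x),e^{-r_1t}a_1,\dots,e^{-r_nt}a_n),\qquad P\in\Lambda,
\]
and $P^t_x\cdot g^t_x(q,\bp)=a_0q+\ba\cdot\bp$.

\begin{corollary}\label{cor}
Fix $c>0$. The following hold uniformly for $x\in X_c$ and $P\in\Lambda\setminus\{0\}$.
\begin{enumerate}
\item[(a)] The lattices $g^t_x\Z^N$, $t\ge0$, lie in a compact set.
\item[(b)] If $|P^t_x|\le R$ and the integer $t$ is large in terms of $R$, then $|\nabla P(x)|\gg_Re^{r_1t}$.
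\item[(c)] If $H\ge\max(1,H(P))$ and $\rho\le\rho_0$, then
\[
\|P\|_{x,\rho}\gg H^{-1}(1+\rho H^{1+r_1})^{\epsilon\kappa/2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $|P^t_x|\asymp|G^{t,0}_xP|$, part (a) follows from Mahler's criterion and duality. For (b), fix $u$ with $ce^{\epsilon u}\ge R+1$. When $t\ge u/\kappa$, the coordinate of $G^{t,u}_xP$ numbered $1$ has modulus at least $1$, by \eqref{Xc}.

For (c), put $Z:=1+\rho H^{1+r_1}$ and $t:=\lceil\log H\rceil+t_0$. Choose the integer $t_0=t_0(c)\ge1$ so that the last $n$ coordinates of $G^{t,0}_xP$ form a vector of length at most $c/2$. Then \eqref{Xc} with $u=0$ gives $|P(x)|\gg H^{-1}$. With $u=\lfloor\frac\kappa2\log Z\rfloor\le\kappa t$ it gives
\[
|P(x)|\gg H^{-1}Z^{\epsilon\kappa/2}\quad\text{or}\quad\rho|\partial_1P(x)|\gg H^{-1}(Z-1)Z^{-\kappa/2}.
\]
These bounds and \eqref{norms} prove (c).
\end{proof}

\subsection{Simultaneous approximation}
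Let $\ta$ and $j$ be as in Theorem \ref{thm:sim}(a). If $r_j=r_1$, we number the coordinates so that $j=1$ before choosing $B_0$.

\begin{proposition}\label{simtr}
For every $c>0$, the set $E:=X_c\setminus\Sim$ is negligible.
\end{proposition}

\begin{proof}
We apply Lemma \ref{avoid} with $D=1$. Constants may depend on $c$ and $\ta$. Given $\eta$ and $M$, we take $\delta\in(0,1)$ small and then $t_*$ large. For each $x\in E$ choose an integer $t\ge t_*$ and $\bv(x)=(q,\bp)\in\Z^N$ with
\begin{equation}\label{app}
e^{t-1}<|q|\le e^t,\qquad|q\varphi_i(x)-p_i-\theta_i(x)|\le\delta e^{-r_it}\quad(1\le i\le n).
\end{equation}
Let $E_t$ be the set of points with a given $t$. Put $\rho_t:=e^{-(1+r_1)t}$, so that $\rho_t^{s_i}=e^{-r_it}$. If $x,y\in E_t$ and $|x-y|\le R\rho_t$, then $z:=g^t_x(\bv(y)-\bv(x))$ satisfies
\begin{equation}\label{diff}
|z_0|\le2,\qquad|z_i|\ll\delta+e^{r_it}|\theta_i(y)-\theta_i(x)|+Re^{(r_i-r_1)t}.
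\end{equation}
The middle term is $O(R^{s_i})$. For $i=j$ and fixed $R$ it is $o(1)$ as $t\to\infty$.

\emph{Case 1: $j=1$.} By Corollary \ref{cor}(a), the nonzero vectors of all the lattices $g^{t'}_x\Z^N$, $t'\ge0$, are longer than some $c'>0$. Fix $t_0$ with $2e^{-t_0}<c'/2$. If $R$ is a sufficiently small constant and $\delta$ is small, \eqref{diff} gives $|g^{t+t_0}_x(\bv(y)-\bv(x))|<c'$. So $\bv(y)=\bv(x)$. Subtracting the inequalities \eqref{app} with $i=1$ now gives
\[
|\nabla\varphi_1(x)\cdot(y-x)|\ll(\delta+o(1))\rho_t .
\]
Since $|\nabla\varphi_1|\gg1$, the set $E_t$ is $(1,\eta)$-flat of type $(\lceil-\log(R\rho_t)\rceil,M)$ for small $\delta$ and large $t_*$. Distinct values of $t$ give distinct types.

\emph{Case 2: $r_j<r_1$.} We use numbers $1=R_0<R_1<\dots<R_{n+1}$, specified below independently of $\delta$ and $t_*$. For $x\in E_t$ let
\[
L_\nu(x):=\operatorname{span}\{\bv(y)-\bv(x):y\in E_t\cap B(x,R_\nu\rho_t)\}.
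\]
By \eqref{diff}, the spanning vectors have $|z|\ll R_\nu$ and $|z_j|\ll\delta+o(1)$. For small $\delta$ and large $t_*$, the determinant of any $N$ of them is an integer of modulus less than $1$. Hence $\dim L_{n+1}(x)\le n$, and $L_\nu(x)=L_{\nu+1}(x)$ for some $\nu\le n$. Let $E_{t,\nu}$ be the set of $x\in E_t$ for which this holds, and fix such an $x$.

Choose a basis of $L_\nu(x)$ among its spanning vectors. By Corollary \ref{cor}(a), we may extend it to $n$ independent integer vectors by adding vectors with bounded images under $g^t_x$. The vector product of the $n$ images lies in the dual lattice. So there is $P=a_0+\ba\cdot\varphi\in\Lambda\setminus\{0\}$ such that $(a_0,\ba)$ annihilates $L_{\nu+1}(x)$ and $|P^t_x|\ll R_\nu^n$. By Corollary \ref{cor}(b),
\begin{equation}\label{grad}
|\nabla P(x)|\ge c_\nu e^{r_1t},
\end{equation}
where $c_\nu>0$ depends only on $R_\nu$ and the fixed data.

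Let $1\le R\le R_{\nu+1}$ and $y\in E_t\cap B(x,R\rho_t)$. Write $\bv(x)=(q,\bp)$ and $\bv(y)=(q',\bp')$. Then $a_0q+\ba\cdot\bp=a_0q'+\ba\cdot\bp'$. So \eqref{app} and $s_i\le1/2$ give
\[
|q'P(y)-qP(x)|\le\sum_{i=1}^n|a_i|\big(2\delta e^{-r_it}+|\theta_i(y)-\theta_i(x)|\big)\ll R_\nu^nR^{1/2}.
\]
As $|P(x)|\ll R_\nu^ne^{-t}$, it follows that $|P(y)-P(x)|\ll R_\nu^nR^{1/2}e^{-t}$. The second derivatives of $P$ are $O(R_\nu^ne^{r_1t})$. For large $t_*$, Taylor's formula and \eqref{grad} therefore yield
\[
\frac{|\nabla P(x)\cdot(y-x)|}{R\rho_t|\nabla P(x)|}\le Cc_\nu^{-1}R_\nu^nR^{-1/2}
\]
with a fixed $C$. Choose $R_{\nu+1}\ge e^{M+1}R_\nu$ so that the right side is at most $\eta$ for $R\ge e^{-M-1}R_{\nu+1}$. Then $E_{t,\nu}$ is $(1,\eta)$-flat of type $(\lceil-\log(R_{\nu+1}\rho_t)\rceil,M)$. Each type occurs at most $n+1$ times.
\end{proof}

\subsection{Dual approximation}
Fix $s>0$. Then $J_s\cap B_0$ is the union of the closed sets
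\[
Y_c:=\{x\in B_0:\|P\|_{x,\rho}\ge c\rho^s\text{ for all }P\in\Lambda\setminus\{0\},\ 0<\rho\le\rho_0\},\qquad c>0.
\]

\begin{proposition}\label{dualtr}
If $\theta\in\lip(s)$ and $c>0$, then $E:=(X_c\cap Y_c)\setminus\Dual$ is negligible.
\end{proposition}

\begin{proof}
We apply Lemma \ref{avoid} with $D:=\max(l,\lceil s\rceil)$. Let $\eta$ be small and $M$ large, and put $\delta:=e^{-2DM}$ and $\epsilon_1:=\epsilon\kappa/(8D)$. Implied constants may depend on $c$, $s$ and $\theta$, but not on $\eta$ or $M$. Let $t_*$ be large in terms of $\eta$ and $M$. For each $x\in E$ choose $P\in\Lambda$ such that
\begin{equation}\label{F}
t:=\lceil\log H(P)\rceil\ge t_*,\qquad|F(x)|\le\eta\delta e^{-t},\quad\text{where }F:=P-\theta .
\end{equation}
Put $\Omega(\rho):=\delta\max(e^{-t},\rho^s)$. Let $h$ be the least integer with $e^{-h}\le\rho_0$ and $\|F\|_{x,e^{-h}}\le\Omega(e^{-h})$. It exists by continuity. By \eqref{norms}, $e^{-lh}|P|\ll1$, so $h\to\infty$ uniformly as $t_*\to\infty$. By minimality,
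\begin{equation}\label{Flow}
\|F\|_{x,\rho}\gg\Omega(\rho)\qquad(e^{1-h}\le\rho\le\rho_0).
\end{equation}

Let $T$ be $T_xP$ minus the Taylor polynomial of $\theta$ at $x$ of degree $\lfloor s\rfloor$. The latter has bounded coefficients and $|P|$ is large, so $\|T\|_{x,\rho}\gg\rho^l|P|$. The two Taylor remainders are $o(\rho^l|P|)$ and $o(\rho^s)$. Hence there is $\rho_1=\rho_1(\eta,\delta)\le\rho_0$ such that
\begin{equation}\label{FT}
\|F-T\|_{x,\rho}\le\eta\big(\|T\|_{x,\rho}+\Omega(\rho)\big)\qquad(\rho\le\rho_1).
\end{equation}
In particular $\|T\|_{x,e^{-h}}\ll\Omega(e^{-h})$. Since $\deg T\le D$, a second use of \eqref{FT} gives
\begin{equation}\label{Fup}
\|F\|_{x,\lambda e^{-h}}\ll\lambda^D\Omega(e^{-h})\qquad(1\le\lambda\le e^h\rho_1).
\end{equation}

We divide $E$ into sets $S$ of two kinds.
\begin{enumerate}
\item[(i)] Points with $t\ge sh$ are grouped according to $h$. We put $m:=M$.
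\item[(ii)] Points with $t<sh$ are grouped according to $(h,t)$. We put
\[
m:=M+\lfloor\epsilon_1\max(0,(1+r_1)t-h)\rfloor .
\]
\end{enumerate}
The number $\Omega(e^{-h})$ is constant on each $S$. In both cases $m\le M+h/4$, so all radii below are less than $\rho_1$ when $t_*$ is large.

Let $x,y\in S$ with $|x-y|\le e^{m+1-h}$, and let $Q\in\Lambda$ be the difference of the elements chosen for $x$ and $y$. By \eqref{Fup},
\[
\|Q\|_{y,e^{-h}}\ll e^{Dm}\Omega(e^{-h}).
\]
In case (i) the right side is $e^{-DM}e^{-sh}$. Since $y\in Y_c$ and $M$ is large, $Q=0$. In case (ii) it is at most
\[
e^{-DM}e^{-t}\big(1+e^{(1+r_1)t-h}\big)^{\epsilon\kappa/8}.
\]
Corollary \ref{cor}(c), with $H=2^{1/r_n}e^t$, again forces $Q=0$.

So, for $\rho\in[e^{1-h},e^{m+1-h}]$, all points of $S\cap B(x,\rho)$ have the same $F$ and $t$, and $|F|\le\eta\Omega(\rho)$ at these points. By \eqref{Flow} and \eqref{FT}, $\|T\|_{x,\rho}\gg\Omega(\rho)$, and $|T|\ll\eta\|T\|_{x,\rho}$ on $S\cap B(x,\rho)$. Thus $S$ is $(D,O(\eta))$-flat of type $(h-1-m,m)$. Both entries are at least $M$ for large $t_*$.

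It remains to count the sets of a given type. The type determines $h$, so there is at most one of the first kind. For the second kind, $(1+r_1)t-h\le(m+1)/\epsilon_1$. For a lower bound take $\rho=e^{1-h}$. The oscillation of $P$ on $B(x,\rho)$ is $O(\rho e^{r_1t})$. That of $\theta$ is $O(\rho)$ if $s\ge1$, and is $o(e^{-sh})=o(e^{-t})$ if $s<1$. By \eqref{F} and \eqref{Flow}, that of $F$ is $\gg\delta e^{-t}$. Hence $\rho e^{r_1t}\gg\delta e^{-t}$, that is, $(1+r_1)t-h\ge-2DM-O(1)$. This leaves $O(m)$ values of $t$, and so at most $m^2$ sets when $M$ is large.
\end{proof}

\subsection{The sets $J_s$}
For $\bw=P_1\wedge\dots\wedge P_j$ and a set $\al=\{\alpha_1,\dots,\alpha_j\}$ of multi-indices of order at most $l$, listed in a fixed order, put $|\al|:=\sum|\alpha_i|$ and $\Wr_\al\bw:=\det(\partial^{\alpha_i}P_{i'})$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
|\bw|_{x,\rho}^2=\sum_\al\rho^{2|\al|}\Wr_\al\bw(x)^2.
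\end{equation}
We use the classical theorem on generalized Wronskians (see \cite{BD}): if real polynomials $T_1,\dots,T_j$ are linearly independent, then $\det(\partial^{\alpha_i}T_{i'})\not\equiv0$ for some multi-indices with $|\alpha_i|\le i-1$.

\begin{lemma}\label{wr}
Let $x\in B_0$, $\rho\le\rho_0$, and let $\bw\in\bigwedge^jV$ be nonzero and decomposable. There are $\al$ with $|\al|\le j(j-1)/2$ and a polynomial $p$ of degree at most $lN$ such that $\|p\|_{x,\rho}\gg1$ and
\[
p(y)=\rho^{|\al|}\Wr_\al\bw(y)/|\bw|_{x,\rho}+o(1)\qquad(y\in B(x,\rho)),
\]
uniformly as $\rho\to0$.
\end{lemma}

\begin{proof}
We may assume that $P_1,\dots,P_j$ are orthonormal for $|\cdot|_{x,\rho}$. The polynomials $z\mapsto T_xP_i(x+\rho z)$ are then orthonormal for a fixed inner product. By the quoted theorem and compactness of the set of orthonormal tuples, there is $\al$ with $|\al|\le j(j-1)/2$ such that $p:=\det(\rho^{|\alpha_i|}\partial^{\alpha_i}T_xP_{i'})$ has $\|p\|_{x,\rho}\gg1$. The entries are bounded on $B(x,\rho)$. By Lemma \ref{taylor}, they change by $o(1)$ when $T_xP_{i'}$ is replaced by $P_{i'}$.
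\end{proof}

\begin{proposition}\label{jet}
The set $B_0\setminus J_{n/2}$ is negligible.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the closed set of $x\in B_0$ where $\Wr_\al\bw_V(x)=0$ for all $\al$ with $|\al|\le nN/2$. By Lemma \ref{wr}, for every $\eta$ it is $(lN,\eta)$-flat at all small scales. So it is negligible. By \eqref{CB}, it now suffices to treat, for each $c>0$, the set $E$ of $x\in B_0\setminus J_{n/2}$ with $|\bw_V|_{x,\rho}\ge c\rho^{nN/2}$ for all $\rho\le1$.

Given $\eta$, let $M$ be large, and let $A$ be large in terms of $M$ and $c$. For rational $W$ of dimension $j$ put
\[
\psi_W(x,t):=\log|\bw_W|_{x,e^{-t}}+njt/2+Aj(N+1-j).
\]
This is $O(1)$-Lipschitz in $t$ and satisfies \eqref{sub} with $\mu=A$. For $x\in E$ let $t\ge0$ be the least integer such that $\psi_W(x,t)<0$ for some $W$, and fix such a $W$. The integer $t$ exists because $x\notin J_{n/2}$. We have $1\le j\le n$ and $t\gg A$. Moreover $\psi_{W'}(x,t')\ge-O(1)$ for all rational $W'$ and all real $t'\in[0,t]$.

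Let $S$ be the set of points with given $(t,j)$. Let $x,y\in S$ and $|x-y|\le\rho:=e^{b-t}$, where $M\le b\le2M$. By Lemma \ref{taylor}, the norms $|\cdot|_{x,e^{-t}}$ and $|\cdot|_{y,e^{-t}}$ agree up to a factor $e^{O(M)}$. So the subspace $W$ chosen for $x$ has $\psi_W(y,t)\le O(M)$. By \eqref{sub} at $y$, it is also the subspace chosen for $y$. From $\psi_W(y,t)<0$ and $\psi_W(x,t-b)\ge-O(1)$ we obtain
\[
|\bw_W|_{y,e^{-t}}\ll e^{-njb/2}|\bw_W|_{x,\rho}.
\]
By \eqref{CB}, the polynomial of Lemma \ref{wr} therefore satisfies
\[
|p(y)|\ll e^{bj(j-1)/2-njb/2}+o(1)\le e^{-M/2}+o(1),
\]
because $j\le n$. Thus $S$ is $(lN,\eta)$-flat of type $(t-2M,M)$. Each type occurs at most $n$ times, and Lemma \ref{avoid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}(b)]
Write $\sigma=\sigma(\varphi)$. By nondegeneracy, $\ord W$ is bounded over all real or complex $W$. Increase $l$ beyond this bound. The functions $\Wr_\al\bw$ span a finite-dimensional space of analytic functions, to which Lemma \ref{taylor} applies with some order $l'$.

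Let $s>\sigma$. We follow the proof of Proposition \ref{hom}, with $R$ and $A$ as there. Put $\mu(t):=A+(s-\sigma)t/N$ and
\[
\psi_W(x,t):=\log|\bw_W|_{x,e^{-t}}+\sigma jt+\mu(t)j(N+1-j).
\]
For $x\in B_0\setminus J_s$ choose $W$ and an integer $t\ge0$ with $\psi_W(x,t)<0$ and $t$ minimal. Then $t\ge1$, so $\psi_{W'}(x,t)\ge-O(1)$ for all $W'$. Write $\mu=\mu(t)$ and
\[
f(y):=\big(e^{-t|\al|}\Wr_\al\bw_W(y)\big)_\al\big/|\bw_W|_{x,e^{-t}}.
\]
By \eqref{CB}, $|f(x)|=1$ and $\psi_W(y,t)=\psi_W(x,t)+\log|f(y)|$. By \eqref{sigma}, compactness of the Grassmannian and integrality of $\bw_W$, some $\Wr_\al\bw_W$ with $|\al|\le\sigma j$ has norm $\gg1$. Hence $\|f\|_{x,\rho}\gg\rho^{l'}e^{\mu}$. Define $h$ as in Step 1, so that $h\ge\mu/(2l')$ and $\|f\|_{x,e^{-h}}\asymp R$. Put $m:=\lfloor\mu/(4l')\rfloor$.

Let $S$ be the set of points with given $(t,j,h)$. For $x,y\in S$ with $|x-y|\le e^{m-h}$ we have $\psi_W(y,t)\le\mu/4+O_R(1)$. By \eqref{sub}, $x$ and $y$ have the same subspace, and so $|f(y)|\ll1$. As in Step 3, $S$ is $(l',\eta)$-flat of type $(h-m,m)$. The type determines $h$ and leaves $O(1)$ choices for $(t,j)$. By Lemma \ref{avoid}, $B_0\setminus J_s$ is negligible, and so is $U\setminus J_s$.

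If a rational $W$ attains the maximum in \eqref{sigma}, then \eqref{CB} gives $|\bw_W|_{x,\rho}\ll_x\rho^{\sigma\dim W}$ at every $x\in U$. Minkowski's theorem provides $P\in\Lambda\setminus\{0\}$ with $\|P\|_{x,\rho}\ll_x\rho^\sigma$ for all small $\rho$. So $J_s=\emptyset$ for $s<\sigma$.

Finally, consider complex subspaces $W$ of $V\otimes\mathbb C$. If $\bw$ represents $W$, then $|\bw|_{x,\rho}\asymp\rho^{\ord W}$ as $\rho\to0$, at a generic point $x$. So \eqref{had} gives
\[
\ord(W\cap W')+\ord(W+W')\ge\ord W+\ord W'.
\]
The subspaces maximizing $\ord W/\dim W$ are therefore closed under sums, and there is a largest one. If $\varphi$ is polynomial with rational coefficients, this subspace is invariant under every automorphism of $\mathbb C$. Hence it is defined over $\mathbb Q$.
\end{proof}

\subsection{Shifts for which winning fails}
Each shift below is built on a tree, in such a way that $K'$ contains no badly approximable point. By Theorem \ref{game}, the badly approximable set is then not HAW on $U$.

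For a ball $B$ of radius $\rho$, let $\chi_B$ be a smooth function equal to $1$ on $B$ and supported in $2B$, with $|\partial^\alpha\chi_B|\ll\rho^{-|\alpha|}$. Suppose that $0<\gamma<1$ and that $\varrho_1>\varrho_2>\cdots$ are radii of generations of a tree. Summing $\min(\varrho_\nu^\gamma,\varrho_\nu^{\gamma-1}|x-y|)$ over $\nu$ shows that
\begin{equation}\label{sum}
|f_\nu|\ll\varrho_\nu^\gamma,\quad|\nabla f_\nu|\ll\varrho_\nu^{\gamma-1}\quad\Longrightarrow\quad\sum_\nu f_\nu\in\Lip(\gamma).
\end{equation}

\begin{proposition}\label{simex}
Let $\br'$ be a weight with positive entries, not necessarily ordered, and put $s_i':=r_i'/(1+\max\br')$. Let $I\subset\{1,\dots,n\}$ be such that $r_i'>r_i$ for $i\notin I$. There is $\ta$ with $\theta_i\in\Lip(s_i')$ for $i\in I$ and $\theta_i=0$ for $i\notin I$, such that $\Sim$ is not HAW on $U$.
\end{proposition}

\begin{proof}
Apply \S\ref{sec:hom} to $\br'$, with the coordinates reordered and a suitable $B_0$. Since $B_0$ is not negligible, some $X_c$ contains a diffuse set. Take a tree on it. By Corollary \ref{cor}(a), the lattices $g^t_x\Z^N$ formed with $\br'$ have bounded covering radius at all centres $x$.

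Start with $\Theta=0$, and suppose that a compactly supported $C^1$ map $\Theta$ has been constructed. Take a later generation, of radius $\rho=e^{-(1+\max\br')t}$, with $e^t\ge\sup|\nabla\Theta|$. For each of its balls $B=B(x,\rho)$, the covering radius bound gives $(q,\bp)\in\Z^N$ with $q\asymp e^t$ such that
\[
\Delta_{B,i}:=q\varphi_i-p_i-\Theta_i\quad\text{satisfies}\quad|\Delta_{B,i}(x)|\ll e^{-r_i't}=\rho^{s_i'}\qquad(1\le i\le n).
\]
On $2B$ we have $|\nabla\Delta_{B,i}|\ll e^t\le\rho^{s_i'-1}$, and so $|\Delta_{B,i}|\ll\rho^{s_i'}$. For $i\in I$, add $\sum_B\chi_B\Delta_{B,i}$ to $\Theta_i$. The new $\Theta_i$ equals $q\varphi_i-p_i$ on $B$.

Repeat this step indefinitely. By \eqref{sum}, the limit $\ta$ has the stated regularity. Let $y\in K'$, and let $(q,\bp)$ belong to the ball containing $y$ at a given step. For $i\notin I$ we have $|q\varphi_i(y)-p_i|\ll q^{-r_i'}=o(q^{-r_i})$. For $i\in I$, the number $|q\varphi_i(y)-p_i-\theta_i(y)|$ is bounded by the sum of the later corrections. This is at most $q^{-2}$ if the generations increase fast enough. So $y\notin\Sim$.
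\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}(b)]
Let $d=1$ and $s=n/2$; necessarily $l\ge n$. The negligible set $\mathcal Z$ in the proof of Proposition \ref{jet} is the zero set of the ordinary Wronskian of $1,\varphi_1,\dots,\varphi_n$. So we may choose $B_0$ such that this Wronskian does not vanish on $2B_0$. Then Lemma \ref{taylor} holds with $n$ in place of $l$. By Proposition \ref{jet}, some $Y_c$ contains a diffuse set. Take a tree on it. For each ball $B(x,\rho)$ of the tree, the lattice
\begin{equation}\label{lat}
\{(\rho^{i-s}P^{(i)}(x))_{i=0}^n:P\in\Lambda\}
\end{equation}
has covolume $\asymp1$, because $\sum_{i=0}^n(i-s)=0$. Its nonzero vectors have length $\gg1$, because $x\in Y_c$. So its covering radius is bounded.

We construct $C^n$ functions $\Theta_\nu$, starting with $\Theta_0=0$. On each ball of a certain generation, $\Theta_\nu$ will equal some $Q\in\Lambda$. If $n$ is even, we also require $|Q^{(s)}|\le C_0$ on that ball, with $C_0$ independent of $\nu$.

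Take a much later generation, of radius $\rho$. Let $B=B(x,\rho)$ be one of its balls, with $\Theta_\nu=Q$ on $2B$. Using \eqref{lat}, choose $Q_B\in\Lambda$ with
\begin{gather*}
|(Q_B-Q)^{(i)}(x)|\ll\rho^{s-i}\quad(0\le i<s),\qquad|Q_B^{(i)}(x)|\ll\rho^{s-i}\quad(s\le i<n),\\
|Q_B^{(n)}(x)|\asymp\rho^{s-n}.
\end{gather*}
If $\rho$ is small in terms of $Q$, then $|Q_B|\asymp\rho^{s-n}$. Taylor's formula then gives $|Q_B^{(i)}|\ll\rho^{s-i}$ on $2B$ for $s\le i\le n$, with constants independent of $Q$. For even $n$, the case $i=s$ defines $C_0$.

We also have $|Q^{(i)}|\ll\rho^{s-i}$ on $2B$ for $s\le i\le n$. For $i=s$ this is the inductive hypothesis, and for $i>s$ it holds because $\rho$ is small. Hence $|(Q_B-Q)^{(i)}|\ll\rho^{s-i}$ on $2B$ for all $i\le n$. Put
\[
\Theta_{\nu+1}:=\Theta_\nu+f_\nu,\qquad f_\nu:=\sum_B\chi_B\,(Q_B-\Theta_\nu).
\]
Then $\Theta_{\nu+1}=Q_B$ on $B$, and $|f_\nu^{(i)}|\ll\rho^{s-i}$ for $0\le i\le n$.

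Let $\theta:=\lim\Theta_\nu$. The derivatives of order less than $s$ converge uniformly. If $n$ is odd, \eqref{sum} applied to the derivatives of order $(n-1)/2$ gives $\theta\in\Lip(s)$. If $n$ is even, then $|\Theta_{\nu+1}^{(s)}|\le C_0+O(1)$ on the balls $2B$, and $\Theta_{\nu+1}=\Theta_\nu$ elsewhere. So the functions $\Theta_\nu^{(s)}$ are uniformly bounded, and again $\theta\in\Lip(s)$.

If the generations increase fast enough, then $|\theta-Q_B|\le|Q_B|^{-\nu}$ on each ball $B$ of step $\nu$. Since $|Q_B|\to\infty$, no point of $K'$ lies in $\Dual$, whatever the weight.
\end{proof}

\begin{proposition}\label{dualex}
If $\varphi$ is $C^{\lceil s\rceil}$ and $J_s$ is not HAW on $U$, then $\Dual$ is not HAW on $U$ for some $\theta\in\lip(s)$.
\end{proposition}

\begin{proof}
For some $B_0$, the set $B_0\setminus J_s$ contains a diffuse set. Take a tree on it. We may assume $l\ge s$. Let $\delta_\nu>0$. By \eqref{norms}, each point of $K'$ lies in arbitrarily small balls $B$ of the tree, of radius $\rho$ say, for which some $P_B\in\Lambda\setminus\{0\}$ satisfies
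\[
|\partial^\alpha P_B|\le\delta_\nu\rho^{s-|\alpha|}\quad\text{on }2B\qquad(|\alpha|\le l).
\]
The sets $K'\cap B$ are open in $K'$. At step $\nu$, cover $K'$ by finitely many such balls, all smaller than those used before, and keep the maximal ones. Their doubles are disjoint. So $f_\nu:=\sum_B\pm\chi_BP_B$ is a $C^l$ function whose $C^s$ norm, understood as a H\"older norm if $s\notin\Z$, is $O(\delta_\nu)$.

On each of these balls, $f_1+\dots+f_\nu$ equals some $Q\in\Lambda$. By the parallelogram law, we can choose the signs inductively so that $|Q|^2\ge\nu$. Take $\delta_{\nu+1}\le\delta_\nu/2$ smaller than $|Q|^{-\nu}$ for all these $Q$. Then $\theta:=\sum f_\nu$ converges in $C^s$, so it lies in $\lip(s)$. On the balls of step $\nu$ we have $|\theta-Q|\ll|Q|^{-\nu}$. Hence $K'$ misses $\Dual$.
\end{proof}

\subsection{Completing the proofs}
By Theorem \ref{game} and \S\ref{sec:not}, a subset of $U$ is HAW on $U$ once its complement in each $B_0$ is negligible. Letting $c$ run through $1,\frac12,\frac13,\dots$, we obtain Theorem \ref{thm:sim}(a) from Propositions \ref{hom} and \ref{simtr}. This also gives sufficiency in Theorem \ref{thm:sim}(b).

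For necessity, suppose first that $\gamma_i\le s_i$ for all $i$. Then Proposition \ref{simex}, with $\br'=\br$ and $I=\{1,\dots,n\}$, gives a counterexample. In the remaining case, $n\ge2$ and $\gamma_i<s_i$ for some $i$. Take $I=\{i\}$, and form $\br'$ by decreasing $r_i$ slightly and increasing all the other entries. Then $s_i'>\gamma_i$, and Proposition \ref{simex} applies again.

Propositions \ref{hom} and \ref{dualtr} show that $J_s\setminus\Dual$ is negligible for every $\theta\in\lip(s)$. Together with Proposition \ref{jet}, this proves Theorem \ref{thm:dual}(a). Together with Proposition \ref{dualex}, it proves Theorem \ref{thm:mfd}(a). \qed

\section{Final Remark}

On the H\"older scale, the results above are complete for simultaneous approximation on all nondegenerate manifolds, and for dual approximation on all nondegenerate curves. For dual approximation with $d\ge2$, Theorem \ref{thm:mfd}(a) shows that the answer does not depend on the weight. We have not decided its criterion in every case.

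\begin{problem}
Let $\varphi$ be analytic and nondegenerate, with $d\ge2$. Is $J_{\sigma(\varphi)}$ always HAW on $U$? What is the infimum of the $s$ for which $J_s$ is HAW, when no rational subspace attains the maximum in \eqref{sigma}?
\end{problem}

\end{document}
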